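\documentclass{article}
\usepackage{amsmath,amssymb}
\def\dv{\operatorname{div}}
\def\ep{\epsilon}
\def\cL{{\cal L}}
\def\cF{{\cal F}}
\def\cN{{\cal N}}
\def\cR{{\cal R}}
\def\PP{\mathbb P}
\def\bu{{\bf u}}
\def\nm#1{[\![#1]\!]}
\begin{document}
\title{Validity of the boundary layer expansion for time-dependent flow of the upper convected Maxwell fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the boundary layer theory of Renardy and Wang for an upper convected Maxwell fluid at high Weissenberg and Reynolds number. In smooth domains in two and three dimensions, and for a nondegenerate outer stress, solutions with no-slip walls follow the outer flow and its layer for as long as the flow in the layer is slower than the elastic waves in a suitable moving frame. No analyticity or monotonicity is assumed. Parallel flows show that the threshold for stability cannot be raised.
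\end{abstract}

\section{Introduction}

A boundary layer theory has two parts. The reduced equations near the wall must be solved, and the result, joined to the flow in the core, must be shown to approximate a solution of the full problem. For the Navier-Stokes equations, the second part has been carried out for analytic data \cite{SC}, for vorticity which initially stays away from the wall \cite{Ma}, and for Gevrey perturbations of concave profiles \cite{GMM}. In Sobolev spaces both parts can fail. The linearized Prandtl equations can be ill-posed \cite{GD}, and a smooth layer can be unstable to waves whose length is comparable to its thickness \cite{Gr}.

For the upper convected Maxwell fluid, the Weissenberg number $W$ and the Reynolds number can be sent to infinity together. Wang and Renardy \cite{WR} solved the limiting equations, which allow slip at the wall. Renardy and Wang \cite{RW} derived equations for a layer of thickness $1/W$ and showed that they become a well-posed wave equation in Lagrangian coordinates. This settles the first part of the theory. To our knowledge the second part has remained open. The local existence theorem for fixed $W$ \cite{Re} does not even provide a time interval independent of $W$.

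The closest results concern models with viscosity. Liu, Xie and Yang \cite{LXY} justified the expansion for viscous, resistive magnetohydrodynamics in a half-plane, for a short time and for data without an initial layer. Wang and Xie \cite{WX} established an inviscid limit for compressible elastic media in a regime where no strong layer forms. Li, Wang, Xie and Zhang \cite{LWXZ} recently proved well-posedness and ill-posedness results for the layer equations of a viscous elastic fluid.

Here we prove the second part for the Maxwell fluid, with the relaxation terms retained and with curved walls in two or three dimensions. The main hypothesis compares the velocity in the layer with the speed of elastic waves along the wall. Borrowing a term from \cite{JRS}, we call such layers subcritical. They may have large amplitude and reverse flow. On any time interval where the layer is subcritical, exact solutions exist for all large $W$ and differ from the expansion by $O(W^{-1})$ in scaled Sobolev norms and by $O(W^{-1/2})$ uniformly (Theorem 2). This follows from a stability estimate which is uniform in $W$ (Theorem 1). For a family of parallel layers, subcriticality means that the velocity jump is less than twice the wave speed. For every larger jump there is a profile for which the estimate fails by more than any power of $W$ (Theorem 3). Well-posedness of the layer equations is therefore not enough for stability.

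We describe disturbances by a Lagrangian displacement, as Frieman and Rotenberg did in magnetohydrodynamics \cite{FR}; it plays the role of Alinhac's good unknown \cite{Al}. Its energy is positive only in a frame which slides along the wall, as in the semicircle theorems for parallel flows \cite{HT,KR}. In that frame, relaxation appears to lose a derivative. The key step is to remove this loss by solving a Stokes problem for the part of the displacement which has relaxed. We then use conormal estimates, in the spirit of \cite{MR}, and a Nash-Moser iteration with an approximate inverse \cite{Ze,TZ}. The proof of instability follows the scheme of Grenier \cite{Gr}.

\section{The outer flow and its boundary layer}

Let $\Omega$ be a smooth bounded domain in $\mathbb R^d$, $d=2$ or $3$, or a periodic channel. Let $\Gamma=\partial\Omega$, $Q=(0,T)\times\Omega$ and $\ep=1/W$. In the scaling of \cite{RW}, the equations are
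\begin{equation}\label{ucm}
\begin{gathered}
\partial_tv+v\cdot\nabla v+\nabla p=\dv S+f,\qquad \dv v=0,\qquad v|_\Gamma=0,\\
\partial_tS+\cL_vS+\ep S=\ep^3I,
\end{gathered}
\end{equation}
where $\cL_vS=v\cdot\nabla S-(\nabla v)S-S(\nabla v)^T$ is the Lie derivative. The force $f$ is smooth in $(\ep,t,x)$ up to $\ep=0$. We have set the elasticity number equal to one; another fixed value only multiplies $\ep^3I$ by a constant.

Let $y$ be the distance to $\Gamma$, smooth for $y\le3b$. Let $n=\nabla y$, let $x'$ be the nearest point of $\Gamma$, and let the subscript $\tau$ denote the part orthogonal to $n$. The outer flow $U^0=(v^0,S^0)$, with pressure $p^0$, is a smooth solution of (\ref{ucm}) with $\ep=0$ and with the boundary conditions $v^0\cdot n=0$, $S^0n=0$. The layer consists of a vector field $\bu=u+u_nn$ and a symmetric tensor $\Sigma$ on $\Gamma\times\{Y\ge0\}$. Here $Y=y/\ep$, $u$ is tangent to $\Gamma$, and $n$ is identified with $\partial_Y$. The equations are
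\begin{equation}\label{layer}
\begin{gathered}
\partial_tu+\nabla^\Gamma_uu+u_n\partial_Yu+\nabla_\Gamma p^0=\dv_\Gamma\Sigma_{\tau\tau}+\partial_Y\Sigma_{\tau n}+f_\tau,\\
\dv_\Gamma u+\partial_Yu_n=0,\qquad \partial_t\Sigma+\cL_{\bu}\Sigma=0,\qquad \bu|_{Y=0}=0,
\end{gathered}
\end{equation}
with $p^0$ and $f$ evaluated on $\Gamma$ at $\ep=0$. For $d=2$ and $f=0$ this is the system of \cite{RW}.

Fix a cutoff $\chi(y)\in[0,1]$, equal to $1$ for $y\le b$ and to $0$ for $y\ge2b$. Set
$$\rho_0=\chi y+1-\chi,\qquad \rho=\rho_0+\ep\chi,\qquad \Lambda=I+(\rho-1)\,n\otimes n .$$
The \emph{reduced components} of a vector and of a tensor are $\hat v=\Lambda^{-1}v$ and $\hat S=\Lambda^{-1}S\Lambda^{-1}$. For the outer flow we define them with $\rho_0$ in place of $\rho$, and for the layer with $1+Y$ in place of $\rho$. We make three assumptions for $0\le t\le T$.

\begin{itemize}
\item[(A1)] $\hat v^0$ and $\hat S^0$ are smooth up to $\Gamma$, and $\hat S^0>0$ on $\overline\Omega$.
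\item[(A2)] $\hat\bu$ and $\hat\Sigma$ are smooth in $t$, $x'$ and $\varsigma=1/(1+Y)\in[0,1]$, and $\hat\Sigma>0$. At $\varsigma=0$ they equal the wall values of $\hat v^0$ and $\hat S^0$. The parts $u$ and $\Sigma_{\tau\tau}$ differ from their limits by $O(\varsigma^2)$.
\item[(A3)] For each $(t,x')$ there is a vector $c_0$ tangent to $\Gamma$ such that
$$\Sigma_{\tau\tau}>(u-c_0)\otimes(u-c_0)\ \hbox{ for }0\le Y\le\infty,\qquad \Sigma>c_0\otimes c_0\ \hbox{ at }Y=0 .$$
\end{itemize}

Condition (A3) is subcriticality. For $d=2$ it holds, for instance, whenever $u^2<\Sigma_{11}$ up to $Y=\infty$. The scaling of the layer presupposes that $S^0_{nn}=O(y^2)$, and (A1) is the generic case of this. Degenerate outer stresses are not covered. In particular, matching makes $\Sigma_{nn}$ grow like $Y^2$, whereas \cite{RW} treats bounded normal stress. This growth is harmless for the Lagrangian wave equation of \cite{RW}, whose speed becomes $O(1+Y)$. A disturbance confined to bounded $Y$ stays so confined, and above it the layer is polynomial in $Y$, in agreement with (A2). We take the two profiles as given.

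The expansion to be justified is the pair $U^*=(v^*,S^*)$ with reduced components
\begin{equation}\label{comp}
\hat U^*(t,x)=\hat U^0(t,x)+\chi(y)\big[(\hat\bu,\hat\Sigma)(t,x',y/\ep)-\hat U^0(t,x')\big].
\end{equation}

We measure regularity with the vector fields $X_0=\partial_t$ and $X_i=\Lambda_{ij}\partial_j$, $1\le i\le d$. Near the wall these amount to $\partial_t$, the tangential derivatives and $(\ep+y)\partial_y$. With $X^\alpha$ ranging over products of length $|\alpha|$, put
$$\|g\|_s=\sum_{|\alpha|\le s}\|X^\alpha g\|_{L^2(Q)},\qquad |g|_s=\sum_{|\alpha|\le s}\|X^\alpha g\|_{L^\infty(Q)} .$$
For a pair $U=(v,S)$, these norms are applied to $\hat v$ and $\hat S$. At a fixed time we write $\nabla_X=(X_1,\dots,X_d)$ and $\|g\|_*=\|g\|_{L^2(\Omega)}+\|\nabla_Xg\|_{L^2(\Omega)}$. All constants, including those in $\lesssim$, are independent of $\ep$ unless stated otherwise.

A function is \emph{regular} if all its norms $|\cdot|_s$ are bounded uniformly in $\ep$, and a \emph{combination} is a linear combination with regular coefficients. A smooth function is \emph{flat} if it vanishes to infinite order at $t=0$. A smooth vector field is \emph{admissible} if it is divergence free and vanishes on $\Gamma$. A smooth pair $(v,S)$ is admissible if $v$ is admissible and $S$ is symmetric.

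Let $Z_i$ be the field $X_i$ for $\ep=0$, and let $N=\ep\chi\partial_y$. Then $X_i=Z_i+n_iN$ for $i\ge1$, and the $Z_i$ span the smooth fields tangent to $\Gamma$. The functions $\ep/\rho$, $\nabla\Lambda$ and $\dv X_i$ are regular, and $Z_i$, $N$ and $[X_i,X_j]$ are combinations of the $X$'s. Since $v\cdot\nabla=\hat v_iX_i$, it follows that $\dv v$, $v\cdot\nabla v$, $\dv S$ and the reduced components of Lie derivatives are first order expressions in the $X$'s and the reduced components, with regular coefficients. If $v\cdot n=0$ on $\Gamma$, then $v\cdot\nabla$ can be written with the $Z$'s alone, since $|\chi\, v\cdot n/y|_s\lesssim|\hat v|_{s+1}$. For a tangent field $Z$ we use the operators
$$Z^\sharp\eta=Z\eta-\eta\cdot\nabla Z+(\dv Z)\eta,\qquad Z^\flat g=Zg+(\nabla Z)^Tg,$$
and both mean $\partial_t$ for $Z_0$. The first preserves zero divergence, tangency to $\Gamma$ and zero boundary values. The second satisfies $Z^\flat\nabla q=\nabla Zq$.

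Cover the collar by unit boxes in the coordinates $(t,x',\log\rho)$. On each box the $X$'s are equivalent to coordinate derivatives, and $\rho\ge\ep$ is comparable to a constant. Hence the usual interpolation inequalities hold uniformly in both scales of norms, and
\begin{equation}\label{sob}
|g|_s\lesssim\ep^{-1/2}\|g\|_{s+3}.
\end{equation}
In the same way we obtain smoothing operators $J_\Theta$, $\Theta\ge1$, on flat functions, with
$$\|J_\Theta g\|_j\lesssim\Theta^{\max(j-k,0)}\|g\|_k,\qquad \|g-J_\Theta g\|_j\lesssim\Theta^{j-k}\|g\|_k\quad(j\le k).$$
We use kernels which involve only earlier times, so that $J_\Theta g$ is flat. Let $\PP$ be the $L^2$ projection onto divergence free fields tangent to $\Gamma$.

\medskip
{\bf Lemma 1.} (a) For admissible $\eta$ we have $\|\hat\eta\|_{L^2(\Omega)}\lesssim\|\eta\|_*$,
$$\sum_{|\alpha|\le s}\|Z^\alpha\hat\eta\|_0\lesssim\sum_{|\alpha|\le s}\|Z^\alpha\eta\|_1,\qquad \|\hat\eta\|_s\lesssim\|\eta\|_{s+1}.$$
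(b) $\|\PP g\|_s\lesssim\|g\|_s$.

\noindent(c) There is a linear projection $\Pi$ onto admissible fields, acting at each fixed time, with $\|\widehat{\Pi v}\|_s\lesssim\|\hat v\|_{s+2}$. If $v|_\Gamma=0$, then $\|\widehat{\Pi v}-\hat v\|_s\lesssim\|\dv v\|_s$.

{\bf Proof:} (a) In the collar, incompressibility gives
\begin{equation}\label{hardy}
\partial_y(\eta\cdot n)=-\operatorname{tr}\big((I-n\otimes n)\nabla\eta\big),
\end{equation}
which is a combination of the $Z\eta$. Hardy's inequality yields the first bound. Apply it to $(Z^\sharp)^\alpha\eta$, and note that the reduced components of $Z^\sharp\eta$ equal $Z\hat\eta$ plus a combination of $\hat\eta$. This gives the second bound. The third follows by induction, since $N\hat\eta$ is a combination of $X\eta$ and $\hat\eta$ by (\ref{hardy}).

(b) Let $g=h+\nabla\pi$ with $h=\PP g$. Then $(Z^\flat)^\alpha g$ equals $(Z^\sharp)^\alpha h+\nabla Z^\alpha\pi$ plus $Z$-derivatives of $h$ of lower order. The first two terms are orthogonal, so induction bounds $Z^\alpha h$. Since $\dv h=0$ and $\operatorname{curl}h=\operatorname{curl}g$, the field $Nh$ is a combination of $Zh$ and $Xg$. Induction on the number of factors $N$ completes the estimate.

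(c) First subtract $\chi(y/\ep)\hat v|_\Gamma$ from $\hat v$. By the trace inequality on the boxes next to the wall, this costs one derivative. Let $h$ be the divergence of the resulting field, and let $J$ be the Jacobian of the coordinates $(x',y)$. Subtract $\chi nJ^{-1}\int_0^yJh\,dy$, whose reduced components are bounded by $\|h\|_s$ by Hardy's inequality. The remaining divergence has mean zero and is supported in $\{y\ge b\}$. Remove it with Bogovskii's right inverse of the divergence on $\{y>b/2\}$, which preserves compact support and is bounded from $H_0^k$ to $H_0^{k+1}$ \cite{Ga}. $\Box$

\medskip
With $a=\partial_tv+v\cdot\nabla v-\dv S$, the system (\ref{ucm}) for an admissible pair reads $\cF(U)=0$, where
$$\cF(U)=(\cF_1,\cF_2)=\big(\PP(a-f),\ \partial_tS+\cL_vS+\ep S-\ep^3I\big).$$
For residuals $R=(R_1,R_2)$ we put $\|R\|_s=\|R_1\|_s+\|\hat R_2\|_s$. We call a family of pairs $U^*$ \emph{subcritical} if $\hat U^*$ is regular and there is a field $c$ tangent to $\Gamma$, with $\hat c$ and $\nabla c$ regular, such that
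\begin{equation}\label{sub}
\hat S^*-\hat w\otimes\hat w\ge\delta_*I,\qquad w=c-v^*,
\end{equation}
with a fixed $\delta_*>0$.

\medskip
{\bf Lemma 2.} Assume (A1)--(A3). For small $\ep$, the family (\ref{comp}) is subcritical, $v^*|_\Gamma=0$, and $\|\dv v^*\|_s+\|\cF(U^*)\|_s\le C_s\ep$ for every $s$.

{\bf Proof:} For $y\le b$ use the variables $\rho$ and $\varsigma=\ep/\rho$, so that
$$\ep=\rho\varsigma,\qquad y=\rho(1-\varsigma),\qquad \rho\partial_y=\rho\partial_\rho-\varsigma\partial_\varsigma .$$
Then $\hat U^*$ is smooth in $(t,x',\rho,\varsigma)$. It equals the outer flow on $\varsigma=0$ and the layer on $\rho=0$, and the $X$'s are smooth fields tangent to both faces. Hence $\hat U^*$ is regular, and $\dv v^*$, $\hat\cF_2(U^*)$ and $a-f+\nabla p^0$ are smooth in these variables.

All three vanish on $\varsigma=0$ by the outer equations. On $\rho=0$ they vanish by (\ref{layer}), except for the normal part $\varpi$ of the last. From
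$$a\cdot n=\partial_t(v\cdot n)+v\cdot\nabla(v\cdot n)-\dv(Sn)+(S-v\otimes v):\nabla n$$
we see that $\varpi$ is $(\Sigma_{\tau\tau}-u\otimes u):\nabla n$ minus its value at $Y=\infty$. Thus $\varpi=O(\varsigma^2)$, and $p^1=\int_Y^\infty\varpi\,dY$ is smooth in $\varsigma$. Adding $\ep\chi p^1$ to $p^0$ cancels $\varpi$. A smooth function which vanishes on both faces is $\rho\varsigma=\ep$ times a smooth function. Away from the wall, everything is smooth in $\ep$ and the residuals vanish at $\ep=0$. Lemma 1(b) now gives the estimate.

The conditions in (A3) are open and convex in $c_0$, so $c_0(t,x')$ can be chosen smooth. Let $\chi_1=\chi(y/b_1)$ with $b_1$ small and fixed, and set
$$w_\tau=\chi_1(c_0-v^0|_\Gamma)-\chi\,(u-v^0|_\Gamma).$$
Where $\chi_1=1$, we have $w_\tau=c_0-u$ and $\hat S^*=\hat\Sigma+O(b_1)$. Elsewhere $w_\tau=\chi_1(c_0-v^0|_\Gamma)+O(\ep)$ and $\hat S^*=\hat S^0+O(\ep)$. Therefore $\hat S^*$ is uniformly positive, and by (A3) the number $w_\tau\cdot(\hat S^*_{\tau\tau})^{-1}w_\tau$ stays uniformly below $1$.

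The vector $w^1=\hat S^*(\hat S^*_{\tau\tau})^{-1}w_\tau$ has tangential part $w_\tau$, and its squared length in the metric $(\hat S^*)^{-1}$ is this same number. By the second condition in (A3), the length of $w_\tau$ in this metric is also uniformly below $1$ for small $Y$. By convexity, $\hat w=w^1+\chi(Y/Y_1)(w_\tau-w^1)$ satisfies (\ref{sub}) if $Y_1$ is small. The field $c=v^*+\Lambda\hat w$ equals $c_0$ on $\Gamma$. Its tangential part is smooth and independent of $\ep$, and its normal part is $\rho$ times a regular function. Hence $\nabla c$ is regular. $\Box$

\section{Lagrangian description of disturbances}

The linearization of (\ref{ucm}) contains $\nabla v$, which is of order $W$. A displacement $\eta$ of the fluid particles removes this term. For admissible $U$, let $D=\partial_t+v\cdot\nabla$ and define
\begin{align*}
\dot\eta&=D\eta-\eta\cdot\nabla v,\\
L\eta&=D^2\eta-\dv(S\nabla\eta)-\eta\cdot\nabla a,\\
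K(\eta,\kappa)&=(\partial_t+\cL_v+\ep)\kappa+\ep^3(\nabla\eta+\nabla\eta^T),
\end{align*}
where $\dv(S\nabla\eta)_i=\partial_j(S_{jk}\partial_k\eta_i)$.

\medskip
{\bf Lemma 3.} If $\eta$ is admissible and $\kappa$ is symmetric, then $V=(\dot\eta,\kappa-\cL_\eta S)$ is admissible and
\begin{equation}\label{lin}
\cF'(U)V=\big(\PP(L\eta-\dv\kappa),\ K(\eta,\kappa)-\cL_\eta\cF_2(U)\big).
\end{equation}
Every admissible $V$ has this form with $\eta(0)=0$.

{\bf Proof:} We have $\dv\dot\eta=D\dv\eta$, and $\dot\eta=\partial_t\eta-\eta\cdot\nabla v$ on $\Gamma$. This proves that $V$ is admissible and, by solving a transport equation for $\eta$, the last statement. Direct differentiation gives
\begin{align}
D(\eta\cdot\nabla v)&=\dot\eta\cdot\nabla v+\eta\cdot\nabla Dv,\label{ident}\\
-\dv\cL_\eta S&=\dv(S\nabla\eta)-\eta\cdot\nabla\dv S.\nonumber
\end{align}
Hence the variation $D\dot\eta+\dot\eta\cdot\nabla v-\dv(\kappa-\cL_\eta S)$ of $a$ equals $L\eta-\dv\kappa$. The second component follows from $[\partial_t+\cL_v,\cL_\eta]=\cL_{\dot\eta}$ and $\cL_\eta I=-\nabla\eta-\nabla\eta^T$. $\Box$

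\medskip
{\bf Lemma 4.} Fix $\ep$, and let $U$ be admissible with $S>0$. For flat $R$ with $R_1=\PP R_1$, the system
\begin{equation}\label{sys}
\PP(L\eta-\dv\kappa)=R_1,\qquad K(\eta,\kappa)=R_2
\end{equation}
has a flat solution with $\eta$ admissible. Smooth solutions are determined by $\eta,\dot\eta,\kappa$ at $t=0$, even if a first order spatial operator acting on $\eta$ is added to $K$.

{\bf Proof:} The flow $\Phi$ of $v$ preserves volume and fixes $\Gamma$. Hence the push-forward $\eta=\Phi_*\tilde\eta$ preserves the closure $\cal V$ of the admissible fields in $H^1$. Integrate the second equation along particle paths, substitute in the first, and test with $\Phi_*\phi$, $\phi\in\cal V$. The result has the form
$$m(\tilde\eta_{tt},\phi)+e(\tilde\eta,\phi)+l(\tilde\eta,\tilde\eta_t;\phi)+\int_0^tk(t,t';\tilde\eta(t'),\phi)\,dt'=\langle h,\phi\rangle .$$
All forms depend smoothly on time. The forms $m$ and $e$ are symmetric and coercive on $L^2$ and $\cal V$, respectively, $l$ contains no spatial derivatives, and $k$ is bounded on ${\cal V}\times\cal V$. Take $\phi=\tilde\eta_t$ and integrate the memory term by parts in time. Gronwall's inequality then bounds $\|\tilde\eta_t\|_{L^2}+\|\tilde\eta\|_{H^1}$, which proves uniqueness. The same estimate applies to each time derivative of the Galerkin approximations, with the terms in $e_t,e_{tt},\dots$ also integrated by parts. It gives a solution in $C^\infty([0,T];{\cal V})$ whose time derivatives vanish at $t=0$.

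For smooth $S>0$, the solution in $\cal V$ of $-\dv(S\nabla\eta)+\nabla q=h$ depends boundedly on $h$ from $H^j$ to $H^{j+2}$ \cite{GM}. With the time derivatives moved to the right, our equation is therefore a Volterra equation with a bounded kernel, both in $\cal V$ and in ${\cal V}\cap H^{j+2}$. If $\tilde\eta\in C^\infty([0,T];H^j)$, it follows that $\tilde\eta\in C^\infty([0,T];H^{j+2})$. Induction gives smoothness. $\Box$

\section{Uniform estimates}

In this section $U^*$ is subcritical, $U$ is admissible, and $|U-U^*|_3\le\delta_0$. We choose $\delta_0$ so small that (\ref{sub}) holds for $S$ and $w=c-v$, with $\delta_*/2$. Unknowns and sources are flat. Until the end of the section, $L^2$ norms in time carry the weight $e^{-\lambda t}$, constants are independent of $\lambda$, and $\|\cdot\|=\|\cdot\|_0$. Integration of $h\cdot Dh$ gives
\begin{equation}\label{wt}
\lambda\|h\|\le\|Dh\|,\qquad e^{-2\lambda T}\|h(T)\|_{L^2(\Omega)}^2\le2\lambda^{-1}\|Dh\|^2,
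\end{equation}
and the same holds with $\partial_t$ in place of $D$. Let $X_j^*$ be the formal adjoint of $X_j$.

\medskip
{\bf Lemma 5.} Let $\eta$ be admissible and satisfy
$$D^2\eta-\dv(S\nabla\eta)+\nabla q=g+\sum_{j=1}^dX_j^*(G_j+H_j).$$
Then, for large $\lambda$,
$$\lambda\|\eta\|_1\lesssim\cR:=\|g\|+\sum_{i=0}^d\|Z_iG\|+\|DH\|+\ep^{-1}\|H\|.$$

The term $G$ will come from commutators, and $H$ from relaxation. We cannot integrate $H$ by parts along $c$, because only its derivative along $v$ is controlled. We absorb it into the displacement instead.

{\bf Proof:}

{\bf 1. The relaxed displacement}

At each time, let $\theta$ be the admissible solution of
\begin{equation}\label{theta}
\int_\Omega(S\nabla\theta:\nabla\phi+\theta\cdot\phi)=-\int_\Omega H_j\cdot X_j\phi\qquad\hbox{for all admissible }\phi,
\end{equation}
where $S\nabla\theta:\nabla\phi=\hat S_{ij}X_i\theta\cdot X_j\phi$. It is smooth and flat, and $\|\theta\|_*\lesssim\|H\|_{L^2(\Omega)}$.

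Differentiate (\ref{theta}) in time, with a test field which satisfies $\dot\phi=0$ and so remains admissible. Then $D\phi=\phi\cdot\nabla v$ and $D\theta=\dot\theta+\omega$, where $\omega=\theta\cdot\nabla v$. The commutator $[D,X_j]$ involves $\nabla_X$ with bounded coefficients, and $\|\phi\cdot\nabla v\|_*\lesssim\ep^{-1}\|\phi\|_*$ for every $\phi$. Choosing $\phi=\dot\theta$ at the given time, we find
$$\|\dot\theta\|_*+\|\omega\|_*\lesssim\|DH\|_{L^2(\Omega)}+\ep^{-1}\|H\|_{L^2(\Omega)}.$$
Both $\theta$ and $\dot\theta$ are admissible. Hence (\ref{ident}) and Lemma 1(a) give $\|D\omega\|_{L^2(\Omega)}\lesssim\|\dot\theta\|_*+\|\theta\|_*$, with no further factor $\ep^{-1}$. In summary, $\theta$, $\dot\theta$, $\omega$, their gradients $\nabla_X$, and $D\omega$ all have norm $\lesssim\cR$.

With $\zeta=\eta+\theta$ and $P=D\eta$, the equation becomes
\begin{equation}\label{first}
DP-\dv(S\nabla\zeta)+\nabla\tilde q=g-\theta+X_j^*G_j,\qquad D\zeta=P+D\theta .
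\end{equation}

{\bf 2. The multiplier}

Let $D_c=\partial_t+c\cdot\nabla$ and $B=(\dv c)I-\nabla c$, which is regular. The field
$$\xi=\partial_t\zeta+c^\sharp\zeta-\dot\theta=D_c\zeta+B\zeta-\dot\theta$$
is admissible. By (\ref{first}) it also equals $P+w\cdot\nabla\zeta+r$, where $r=\omega+B\zeta$. Put $\cN=\|P\|+\|\zeta\|+\|\nabla_X\zeta\|$. Step 1 and (\ref{wt}) give
$$\|Dr\|+\|\nabla_Xr\|+\|D\zeta\|\lesssim\cN+\cR,\qquad \|\xi\|\lesssim\cN+\lambda^{-1}\cR,\qquad\|G\|\le\lambda^{-1}\cR .$$
Also $\|D_cG\|\lesssim\cR$, because $c\cdot\nabla$ is a combination of the $Z$'s.

{\bf 3. Energy estimate}

Multiply (\ref{first}) by $\xi$ and integrate over $\Omega$. The pressure drops out. Write $\simeq$ for equality up to terms whose integral against $e^{-2\lambda t}dt$ is $O(\cN^2+\cN\cR+\lambda^{-1}\cR^2)$. Since $v$, $w$ and $c$ are tangent to $\Gamma$, integration by parts gives
\begin{align*}
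\int DP\cdot\xi&\simeq\frac d{dt}\int\Big(\tfrac12|P|^2+P\cdot(w\cdot\nabla\zeta)+P\cdot r\Big),\\
\int S\nabla\zeta:\nabla\xi&\simeq\frac d{dt}\int\tfrac12S\nabla\zeta:\nabla\zeta,\\
\int G_j\cdot X_j\xi&\simeq\frac d{dt}\int G_j\cdot X_j\zeta,\qquad\int(g-\theta)\cdot\xi\simeq0 .
\end{align*}
In the first line we used $D\zeta=P+D\theta$ and $\int P\cdot(w\cdot\nabla P)=-\frac12\int(\dv w)|P|^2$. In the second we used
$$\int S\nabla\zeta:\nabla(w\cdot\nabla\zeta)=-\tfrac12\int(\cL_wS+S\dv w)\nabla\zeta:\nabla\zeta$$
and the corresponding identity for $D$. In the third we used the first expression for $\xi$ and moved $D_c$ onto $G$. Thus $d{\cal E}/dt\simeq0$, where
$${\cal E}=\int\Big(\tfrac12|P+w\cdot\nabla\zeta|^2+\tfrac12(S-w\otimes w)\nabla\zeta:\nabla\zeta+P\cdot r-G_j\cdot X_j\zeta\Big).$$
By (\ref{sub}), ${\cal E}\ge C^{-1}\int(|P|^2+|\nabla_X\zeta|^2)-C\int(|r|^2+|G|^2)$. Integrate against $e^{-2\lambda t}$, and apply (\ref{wt}) to $r$, $G$ and $\zeta$. We obtain
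$$\lambda\cN^2\lesssim\cN^2+\cN\cR+\lambda^{-1}\cR^2,$$
so $\lambda\cN\lesssim\cR$ for large $\lambda$. Finally $\|\eta\|_1\lesssim\cN+\|H\|$ and $\lambda\|H\|\le\|DH\|$. $\Box$

\medskip
{\bf Lemma 6.} For $s\ge2$, the solution of (\ref{sys}) and the pair $V=(\dot\eta,\kappa-\cL_\eta S)$ satisfy
\begin{equation}\label{tame}
\|V\|_{s-2}+\|\hat\eta\|_{s-2}\le C_s\big(\|R\|_{s+1}+|U|_{s+4}\|R\|_0\big)
\end{equation}
in the norms without weight.

{\bf Proof:} Let $\mu=(1+|U|_{s+4})^{1/(s+1)}$. By interpolation, $|U|_{j+3}\lesssim\mu^j$ for $0\le j\le s+1$. For $k\le s+1$ put
$$\nm h_k=\sum_{|\alpha|\le k}\mu^{k-|\alpha|}\|X^\alpha h\| .$$
Let $\nm h_{k,j}$ be the corresponding sum over products of $Z$'s and $N$'s with at most $j$ factors $N$. By Leibniz' rule, multiplication by a polynomial in $\hat U$ and its first two derivatives is bounded in these norms, and its commutator with $X^\alpha$ gains one order. The constants do not depend on $\mu$.

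{\bf 1. Transport estimate}

In reduced components, $\partial_t+\cL_v+\ep$ is $D$ plus a term of order zero. By (\ref{wt}), its inverse has norm $O(\lambda^{-1})$ in $\nm\cdot_k$ and in $\nm\cdot_{k,0}$. Let $\kappa'$ solve $(\partial_t+\cL_v+\ep)\kappa'=R_2$, and write $\kappa$ for $\kappa-\kappa'$ from now on. Then
\begin{equation}\label{red}
L\eta+\nabla q=\dv\kappa+g,\qquad K(\eta,\kappa)=0,
\end{equation}
where $g=R_1+\dv\kappa'$ and $\nm g_s\lesssim\nm R_{s+1}$.

The reduced components of $\nabla\eta$ are $\Lambda^{-1}(\nabla_X\eta)\Lambda^{-2}$. The only entry with a factor $\rho^{-3}$ equals $\rho^{-2}\partial_y(\eta\cdot n)$, to which (\ref{hardy}) applies. Hence the source $\ep^3(\nabla\eta+\nabla\eta^T)$ is, in reduced components, $\ep$ times a combination of $\nabla_X\eta$. With $\cN_s=\sum_{|\alpha|\le s}\mu^{s-|\alpha|}\|Z^\alpha\eta\|_1$, it follows that
\begin{equation}\label{kap}
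\nm{\hat\kappa}_{s,0}+\sum_{|\alpha|\le s}\mu^{s-|\alpha|}\|DZ^\alpha\hat\kappa\|\lesssim\ep\,\cN_s,\qquad \nm{\hat\kappa}_{s-1}\lesssim\lambda^{-1}\nm\eta_s .
\end{equation}

{\bf 2. Derivatives tangent to the wall}

Apply $(Z^\flat)^\alpha$ to (\ref{red}), $|\alpha|\le s$, and regard the result as an equation for the admissible field $(Z^\sharp)^\alpha\eta$. The pressure term remains a gradient. We have
$$D^2-\dv(S\nabla\,\cdot\,)=\sum_{i,j=0}^dX_i^*A_{ij}X_j,$$
with $A$ polynomial in $\hat U$. Both $(Z^\flat)^\alpha$ and $(Z^\sharp)^\alpha$ equal $Z^\alpha$ plus $Z$-derivatives of lower order. The commutator therefore has the form $\tilde g+\sum_{i=0}^dX_i^*G_i$, where $\tilde g$ and the $G_i$ are combinations of
$$(Z^\gamma A)X^\nu Z^\beta\eta,\qquad|\nu|\le1,\quad|\beta|\le|\alpha|-1,\quad|\beta|+|\gamma|\le|\alpha| .$$
We put $X_0^*G_0=-\partial_tG_0$ into $\tilde g$. Then $\mu^{s-|\alpha|}(\|\tilde g\|+\|ZG\|)\lesssim\cN_s$.

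Next, $\eta\cdot\nabla a=\hat\eta_iX_ia$ satisfies $\nm{\eta\cdot\nabla a}_{s,0}\lesssim\cN_s$ by Lemma 1(a). Finally, $(Z^\flat)^\alpha\dv\kappa=X_j^*H_j+H_0$, where the $H$'s are combinations of $Z^\beta\hat\kappa$, $|\beta|\le|\alpha|$. The factor $\ep$ in (\ref{kap}) pays exactly for the factor $\ep^{-1}$ in Lemma 5. Summing over $\alpha$ gives $\lambda\cN_s\lesssim\cN_s+\nm g_s$, and hence $\cN_s\lesssim\nm g_s$.

{\bf 3. Pressure estimate}

Normalize $q$ to have mean zero, and recall that $\|q\|_{L^2(\Omega)}\lesssim\|\nabla q\|_{H^{-1}(\Omega)}$ for such functions \cite{Ga}. For $j\ge1$, $X_j^*$ is uniformly bounded from $L^2$ to $H^{-1}$. The differentiated equation of Step 2 thus bounds $Z^\alpha q$ minus its mean for $|\alpha|\le s-1$. Integration by parts bounds the mean by the norms of $\partial_t^jq$, $j\le|\alpha|$, and these functions have mean zero. Therefore $\nm q_{s-1,0}\lesssim\cN_s+\nm g_s\lesssim\nm g_s$.

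{\bf 4. Normal derivatives}

Step 2 bounds $\nm\eta_{s,1}$. Let $2\le j\le s$ and
$${\cal B}=\nm\eta_{s,j-1}+\lambda^{-1}\nm\eta_s+\nm g_s .$$
The operator $D$ contains no $N$, and commuting $N$ with $Z$ creates no additional $N$. Hence (\ref{red}) can be written as
\begin{equation}\label{nor}
(n\cdot\hat Sn)N^2\eta=\nabla q+h,\qquad\nm h_{s-2,j-2}\lesssim\cal B .
\end{equation}
Here we used (\ref{kap}) and $\nm{\hat\eta}_{s-2}\lesssim\nm\eta_{s-1}\lesssim\lambda^{-1}\nm\eta_s$.

By (\ref{hardy}), $n\cdot N^2\eta$ can be rewritten with at most one $N$. The normal component of (\ref{nor}) therefore gives $\nm{\chi\partial_yq}_{s-2,j-2}\lesssim\cal B$. Since $Nq=\ep\chi\partial_yq$, this and Step 3 give $\nm q_{s-1,j-1}\lesssim\cal B$. Now $\nabla q$ is a combination of $Zq$ and $\chi\partial_yq$, so (\ref{nor}) yields $\nm\eta_{s,j}\lesssim\cal B$. By induction on $j$, and for large $\lambda$, we conclude that $\nm\eta_s\lesssim\nm g_s$.

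Lemma 1(a) and Step 1 now give $\nm V_{s-2}+\nm{\hat\eta}_{s-2}\lesssim\nm R_{s+1}$. Fix $\lambda$ and remove the weight. By interpolation $\nm R_{s+1}\lesssim\|R\|_{s+1}+\mu^{s+1}\|R\|_0$, which proves (\ref{tame}). $\Box$

\section{Convergence result}

We first show that every approximate solution near a subcritical family is close to an exact one.

\medskip
{\bf Theorem 1.} Let $U^*$ be a subcritical family on $[0,T]$, and let $s\ge0$ be an integer. There are $m$, $\delta>0$ and $C$, independent of $\ep$ and of the smooth force $f$, with the following property. Suppose that $U^a$ is admissible, $\cF(U^a)$ is flat, and
$$\|U^a-U^*\|_m+\|\cF(U^a)\|_m\le\delta\ep^{1/2}.$$
Then (\ref{ucm}) has a unique smooth solution $U$ on $[0,T]$ with $U(0)=U^a(0)$. The difference $U-U^a$ is flat, and
\begin{equation}\label{stab}
\|U-U^a\|_s\le C\|\cF(U^a)\|_m .
\end{equation}

{\bf Proof:} In this proof we multiply all norms $\|\cdot\|_j$ by $\ep^{-1/2}$. Linear estimates are unchanged, and by (\ref{sob}) the product estimates become uniform in $\ep$. The map $\cF$ is quadratic: $\cF(U+V)=\cF(U)+\cF'(U)V+{\cal Q}(V)$.

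{\bf 1. The iteration}

Put $\ell=10$, $\sigma=s+3\ell$, $m=7\sigma+7\ell+1$, $r=\|\cF(U^a)\|_m$ and $\Theta_{k+1}=\Theta_k^{3/2}$. Start from $U_0=U^a$. Given $U_k$, let $R_k=\cF(U_k)$, and let $\eta_k,V_k$ be obtained from (\ref{sys}) at $U_k$ with $R=-R_k$. Set
$$U_{k+1}=U_k+{\cal J}_kV_k,$$
where ${\cal J}_k$ applies $J_{\Theta_k}$ to the reduced components and then $\Pi$ to the velocity. All $U_k$ are admissible and all $R_k$ are flat. By (\ref{lin}),
\begin{equation}\label{err}
R_{k+1}=-\big(0,\cL_{\eta_k}(R_k)_2\big)-\cF'(U_k)(V_k-{\cal J}_kV_k)+{\cal Q}({\cal J}_kV_k).
\end{equation}

Let $e_k=\|R_k\|_\ell$ and $h_k=r+\|U_k-U^a\|_m$, and suppose that $\|U_k-U^*\|_{2\ell}$ is small. By Lemma 6 and the product estimates, each of $g=R_k,V_k,\hat\eta_k$ satisfies $\|g\|_0\lesssim e_k$ and $\|g\|_{m-\ell}\lesssim h_k$. Interpolation gives
$$\|g\|_\sigma\lesssim\Theta_k^\sigma(e_k+\Theta_k^{\ell-m}h_k).$$
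Lemma 1(c) and (\ref{err}) then yield
$$h_{k+1}\le C\Theta_k^{2\ell}h_k,\qquad e_{k+1}\le C\Theta_k^{2\sigma}(e_k+\Theta_k^{\ell-m}h_k)^2+C\Theta_k^{\sigma+\ell-m}h_k .$$

{\bf 2. Convergence}

Fix $\Theta_0$ large, and then take $\delta$ so small that $r'=r\Theta_0^{4\sigma}$ is small. We claim that $h_k\le r\Theta_k^{6\ell}$ and $e_k\le r'\Theta_k^{-4\sigma}$. This is true for $k=0$. If it holds for $k$, then $\Theta_k^{\ell-m}h_k\le r\Theta_k^{-7\sigma-1}$, and so
$$h_{k+1}\le Cr\Theta_k^{8\ell}\le r\Theta_{k+1}^{6\ell},\qquad e_{k+1}\le Cr'^2\Theta_k^{-6\sigma}+Cr\Theta_k^{-6\sigma-1}\le r'\Theta_{k+1}^{-4\sigma}.$$
Moreover $\|U_{k+1}-U_k\|_{s+2\ell}\lesssim r'\Theta_k^{-3\sigma}$. This keeps $\|U_k-U^*\|_{2\ell}$ small and closes the induction. The limit satisfies $\cF(U)=0$ and (\ref{stab}).

{\bf 3. Smoothness and uniqueness}

For any $m'>m$, the numbers $h_k'=1+\|U_k-U^a\|_{m'}$ satisfy $h'_{k+1}\le C'\Theta_k^{2\ell}h_k'$, where $C'$ may depend on $m'$, $\ep$ and $U^a$. Hence $h_k'=O(\Theta_k^{6\ell})$. The increments are thus $O(\Theta_k^{9\ell})$ at order $m'$ and $O(\Theta_k^{-9\ell})$ at order zero, so the iteration converges at every order $j\le m'/3$. Since $m'$ is arbitrary, $U$ is smooth and $U-U^a$ is flat.

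The constitutive law preserves $S>0$. The difference of two smooth solutions lies in the kernel of $\cF'$ at their midpoint. If their data agree, it vanishes by Lemmas 3 and 4. $\Box$

\medskip
For smooth initial data, the equation $\cF(U)=0$ determines all time derivatives $U^{(j)}$ at $t=0$. The data are \emph{compatible} if every $U^{(j)}$, $j\ge0$, is admissible; this is necessary for a smooth solution to exist. We measure their distance from the expansion by
$$d_m=\sum_{j+|\alpha|\le m}\big\|\nabla_X^\alpha\big(\hat U^{(j)}-\partial_t^j\hat U^*(0)\big)\big\|_{L^2(\Omega)} .$$

{\bf Theorem 2.} Assume (A1)--(A3) on $[0,T]$, let $U^*$ be given by (\ref{comp}), and let $s\ge3$. There are $m$, $\delta>0$, $C$ and $\ep_0>0$ such that the following hold for $\ep\le\ep_0$.

(a) For all compatible data with $d_m\le\delta\ep^{1/2}$, the problem (\ref{ucm}) has a unique smooth solution on $[0,T]$, and
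$$\|U-U^*\|_s+\ep^{1/2}|U-U^*|_{s-3}\le C(\ep+d_m).$$

(b) There are compatible data with $d_m\le C\ep$.

In particular, if $d_m=O(\ep)$, then uniformly on $Q$ and on $(0,T)\times\Gamma$, respectively,
\begin{align*}
v&=v^0(t,x)+\chi(y)\big[u(t,x',Wy)-v^0(t,x')\big]+O(W^{-1/2}),\\
(Sn)_\tau&=W^{-1}\Sigma_{\tau n}(t,x',0)+O(W^{-3/2}).
\end{align*}

{\bf Proof:} Let $U^1=(\Pi v^*,S^*)$. By Lemmas 1 and 2, $\|U^1-U^*\|_k+\|\cF(U^1)\|_k\le C_k\ep$ for every $k$. By (\ref{sob}), $U^1$ is subcritical for small $\ep$.

(a) Let $m_1$ be the index from Theorem 1, and let $m=2m_1+2$. Put
$$U^a=U^1+\sum_{j\ge0}\chi_j(t)\frac{t^j}{j!}\big(U^{(j)}-\partial_t^jU^1(0)\big).$$
Here $\chi_j=1$ for $j\le m_1+1$. For larger $j$, as in Borel's lemma, $\chi_j$ equals $1$ near $0$ and has such small support that the series converges in $C^\infty$ and these terms contribute at most $\ep$ to $\|\cdot\|_{m_1+1}$. Then $U^a$ is admissible, $\cF(U^a)$ is flat, and
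$$\|U^a-U^*\|_{m_1+1}+\|\cF(U^a)\|_{m_1}\lesssim\ep+d_m .$$
Theorem 1 and (\ref{sob}) give the assertion. The two expansions follow from (\ref{comp}), since $\rho=\ep$ on $\Gamma$.

(b) We use a linear extension operator in time which is bounded in all our norms \cite{Se}. Extend $v^1$, $c$ and $f$ to $[-t_0,T]$. On this interval, let $S^2$ solve the constitutive law with velocity $v^1$ and $S^2(0)=S^*(0)$. Transport estimates show that $\hat S^2$ is regular and that $\|\hat S^2-\hat S^*\|_k\le C_k\ep$ on $[0,T]$. For small fixed $t_0$, the family $U^2=(v^1,S^2)$ is therefore subcritical on $[-t_0,T]$.

We have $\cF(U^2)=(g,0)$, with $\|g\|_k\le C_k\ep$ on $[0,T]$. Let $\tilde g=\PP\tilde g$ be an extension of $g|_{[0,T]}$ which obeys the same bounds and vanishes near $-t_0$. With the force $f+g-\tilde g$, the residual of $U^2$ is $(\tilde g,0)$. Theorem 1, applied on $[-t_0,T]$ with $s=m+1$, gives a smooth solution within $O(\ep)$ of $U^2$. For $t\ge0$ the force equals $f$, so the value of this solution at $t=0$ provides the required data. $\Box$

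\medskip
Start-up from rest gives explicit data with $d_m=O(\ep)$. Let $S_0$ be a prestress as in (A1), and let $f=-e^{-\ep t}\dv S_0+f_1$ with $f_1$ flat. The data $v=0$, $S=S_0+\ep^2I$ are compatible, because $v=0$, $S=e^{-\ep t}S_0+\ep^2I$ solves (\ref{ucm}) when $f_1=0$. The reduced components of this rest state are smooth in $(\rho,\varsigma)$. On the two faces they have the same Taylor series at $t=0$ as the outer flow and the layer, so $d_m=O(\ep)$. Condition (A3) holds with $c_0=0$ as long as $\Sigma_{\tau\tau}>u\otimes u$, which is true initially.

\section{Instability result}

Let $\Omega=(\mathbb R/2\pi\mathbb Z)\times(0,1)$ and $f=0$, and take the outer flow
$$v^0=(M,0),\qquad S^0=\operatorname{diag}(1,\rho_0^2),\qquad p^0=\rho_0^2 .$$
Let $u_0(Y)$ be smooth and nondecreasing, equal to $0$ near $Y=0$ and to $M$ for large $Y$. Let $U^\ep$ be the parallel solution of (\ref{ucm}) with data $v=(u_0(y/\ep),0)$, $S=\operatorname{diag}(1,\rho_0^2+\ep^2)$. Then $S_{22}=\ep^2+e^{-\ep t}\rho_0^2$. Near the lower wall, $v_1$ and $\Sigma_{12}=S_{12}/\ep$ solve the linear wave system
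$$\partial_tv_1=\partial_Y\Sigma_{12},\qquad(\partial_t+\ep)\Sigma_{12}=(1+e^{-\ep t}Y^2)\partial_Yv_1,$$
and $(\partial_t+\ep)S_{11}=2\Sigma_{12}\partial_Yv_1+\ep^3$. These functions are smooth in $(\ep,t,Y)$. They are independent of $Y$ for large $Y$ and, for a short time, near $Y=0$. At $\ep=0$ they give a layer which satisfies (A2). At $t=0$, condition (A3) holds exactly when $M<2$. In that case $U^\ep$ is subcritical on a fixed time interval, and Theorem 1 applies.

\medskip
{\bf Theorem 3.} For every $M>2$ there are a profile $u_0$ and a sequence $\ep\to0$ with the following property. For any $T>0$, $m$ and $k$, and all small $\ep$ in the sequence, there is a flat admissible $V\ne0$ with
$$\|\cF'(U^\ep)V\|_m\le\ep^k\|V\|_0 .$$
Consequently (\ref{stab}) fails near $U^\ep$, even if $C$ is replaced by a power of $W$.

{\bf Proof:} The last statement follows from the first by taking $U^a=U^\ep+hV$ and letting $h\to0$. For the first we solve (\ref{sys}) approximately with $R=0$. Put $t'=t/\ep$ and
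$$\eta=e^{i\alpha x_1/\ep}(\partial_Y\psi,-i\alpha\psi),$$
where $\ep$ runs through the values for which $\alpha/\ep$ is an integer. Since $\alpha\ne0$, it suffices to make the curl of the momentum equation small.

{\bf 1. A growing mode}

At leading order, $\psi=e^{zt'}\phi(Y)$ satisfies the elastic Rayleigh equation (cf.\ \cite{KR})
$${\cal A}(z)\phi:=(\omega\phi')'-\alpha^2\omega\phi=0,\qquad\omega=(z+i\alpha u_0)^2+\alpha^2,$$
with $\phi(0)=0$ and $\phi\to0$ at infinity. Note that $\omega\ne0$ for $\operatorname{Re}z>0$. For the step profile which jumps from $0$ to $M$ at $Y=1$, continuity of $\phi$ and $\omega\phi'$ gives, with $z=-i\alpha\nu$ and $\beta=\coth\alpha$,
$$\beta(\nu^2-1)+(M-\nu)^2-1=0 .$$
The roots are not real if $M>\beta^{1/2}+\beta^{-1/2}$, which holds for large $\alpha$. One of them has $\operatorname{Re}z>0$.

Now smooth the step over a short interval. The system for $(\phi,\omega\phi')$ depends continuously on $\omega$ and $1/\omega$ in $L^1_{\rm loc}$. The value at $Y=0$ of the solution equal to $e^{-\alpha Y}$ for large $Y$ is analytic in $z$, and it converges locally uniformly to its value for the step. By Hurwitz's theorem we obtain a smooth $u_0$ with an isolated eigenvalue $z_0$, $\gamma=\operatorname{Re}z_0>0$.

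{\bf 2. Higher order terms}

The no-slip condition requires a sublayer in $\tilde Y=Y/\ep$. We seek
$$\psi=\sum_j\ep^j\big(\psi_j(t',Y)+\ep\tilde\psi_j(t',\tilde Y)\big),\qquad\kappa=\ep^2e^{i\alpha x_1/\ep}\sum_j\ep^j(\kappa_j+\tilde\kappa_j).$$
Each term is $e^{z_0t'}$ times a polynomial in $t'$. For $\psi_j$ and $\kappa_j$, the coefficients are smooth in $Y$ and equal polynomials times $e^{-\alpha Y}$ for large $Y$. For $\tilde\psi_j$ and $\tilde\kappa_j$, they are polynomials times $\exp(-\tilde Y\sqrt{z_0^2+\alpha^2})$, where the root has positive real part. Expanding $U^\ep$ in $\ep$ at fixed $t'$ gives
\begin{align*}
{\cal A}(\partial_{t'})\psi_j&=g_j,&\psi_j|_{Y=0}&=-\tilde\psi_{j-1}|_{\tilde Y=0},\\
\partial_{\tilde Y}^2(\partial_{t'}^2+\alpha^2-\partial_{\tilde Y}^2)\tilde\psi_j&=\tilde g_j,&\partial_{\tilde Y}\tilde\psi_j|_{\tilde Y=0}&=-\partial_Y\psi_j|_{Y=0}.
\end{align*}
Here $g_j$ and $\tilde g_j$ involve only earlier terms, since $\kappa$ enters the rescaled momentum equation at relative order $\ep^2$ or higher. We start with $\psi_0=e^{z_0t'}\phi$.

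Both problems are solvable in the stated classes. Indeed, their data are residues at $z_0$ of $e^{zt'}$ times rational functions of $z$. With $z$ in place of $\partial_{t'}$, the solution operators of the two boundary value problems are meromorphic near $z_0$. We apply them and take the residue. The terms of $\kappa$ are found by inverting $\partial_{t'}+i\alpha u_0$ plus a nilpotent matrix, which is possible because $z_0+i\alpha u_0\ne0$.

{\bf 3. Conclusion}

Truncate the series at order $j$. Subtract $\ep^{j+1}\tilde\psi_j(t',0)\chi(Y)$ from $\psi$ to make the boundary conditions exact, and multiply by $\chi(y)$. For $t'\le t_j':=j\gamma^{-1}\log(1/\ep)$, the residual and its derivatives up to order $m$ are $O(\ep^{j-C_m}e^{\gamma t'})$, with $C_m$ independent of $j$. Multiply $\eta$ and $\kappa$ also by a cutoff which vanishes for $t'\le1/2$ and equals $1$ for $t'\ge1$, and take real parts.

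On $0\le t\le\ep t'_j$ the resulting pair $V$ has $\|\cF'(U^\ep)V\|_m=O(\ep^{-C_m})$, after enlarging $C_m$. The leading part of $\dot\eta_2$ is a nonzero multiple of $\ep^{-1}(z_0+i\alpha u_0)\phi\, e^{z_0t'}$, so $\|V\|_0\ge\ep^{1-j}$ for small $\ep$. Extend the residual to $[0,T]$, at the cost of a power of $\ep$ which depends only on $m$. Since $\cF_2(U^\ep)=0$, Lemmas 3 and 4 extend $V$ to $[0,T]$ with exactly this residual. As $j$ is arbitrary, the theorem follows. $\Box$

\medskip
Theorem 3 shows that the constant in (A3) cannot be improved in general. It does not assert that every layer which violates (A3) is unstable. That question, and the case of a degenerate outer stress, remain open.

\begin{thebibliography}{99}
\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential Equations 14 (1989).
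\bibitem{FR} E. Frieman and M. Rotenberg, On hydromagnetic stability of stationary equilibria, Rev. Mod. Phys. 32 (1960).
\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations, 2nd ed., Springer, 2011, Chapter III.
\bibitem{GD} D. G\'erard-Varet and E. Dormy, On the ill-posedness of the Prandtl equation, J. Amer. Math. Soc. 23 (2010).
\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa and N. Masmoudi, Optimal Prandtl expansion around concave boundary layer, arXiv:2005.05022.
\bibitem{GM} M. Giaquinta and G. Modica, Nonlinear systems of the type of the stationary Navier-Stokes system, J. Reine Angew. Math. 330 (1982).
\bibitem{Gr} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. 53 (2000).
\bibitem{HT} D. W. Hughes and S. M. Tobias, On the instability of magnetohydrodynamic shear flows, Proc. R. Soc. Lond. A 457 (2001).
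\bibitem{JRS} D. D. Joseph, M. Renardy and J.-C. Saut, Hyperbolicity and change of type in the flow of viscoelastic fluids, Arch. Rational Mech. Anal. 87 (1985).
\bibitem{KR} A. Kaffel and M. Renardy, On the stability of plane parallel viscoelastic shear flows in the limit of infinite Weissenberg and Reynolds numbers, J. Non-Newtonian Fluid Mech. 165 (2010).
\bibitem{LWXZ} S. Li, D. Wang, F. Xie and Z. Zhang, Effects of elasticity on the stability of viscoelastic boundary layers, arXiv:2611.20525.
\bibitem{LXY} C.-J. Liu, F. Xie and T. Yang, Justification of Prandtl ansatz for MHD boundary layer, arXiv:1704.00523.
\bibitem{Ma} Y. Maekawa, On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane, Comm. Pure Appl. Math. 67 (2014).
\bibitem{MR} N. Masmoudi and F. Rousset, Uniform regularity for the Navier-Stokes equation with Navier boundary condition, Arch. Rational Mech. Anal. 203 (2012).
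\bibitem{Re} M. Renardy, Local existence of solutions of the Dirichlet initial-boundary value problem for incompressible hypoelastic materials, SIAM J. Math. Anal. 21 (1990).
\bibitem{RW} M. Renardy and X. Wang, Well-posedness of boundary layer equations for time-dependent flow of non-Newtonian fluids, arXiv:1202.0685.
\bibitem{SC} M. Sammartino and R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier-Stokes equation on a half-space, I and II, Comm. Math. Phys. 192 (1998).
\bibitem{Se} R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, Proc. Amer. Math. Soc. 15 (1964).
\bibitem{TZ} B. Texier and K. Zumbrun, Nash-Moser iteration and singular perturbations, arXiv:0907.4661.
\bibitem{WX} D. Wang and F. Xie, Inviscid limit of compressible viscoelastic equations with the no-slip boundary condition, arXiv:2106.08517.
\bibitem{WR} X. Wang and M. Renardy, Well-posedness of the upper convected Maxwell fluid in the limit of infinite Weissenberg number, Math. Methods Appl. Sci. 34 (2011).
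\bibitem{Ze} E. Zehnder, Generalized implicit function theorems with applications to some small divisor problems, I, Comm. Pure Appl. Math. 28 (1975).
\end{thebibliography}
\end{document}
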